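\documentclass{elsarticle}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\Om}{\overline\Omega}
\newcommand{\D}{\mathcal D}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\begin{frontmatter}
\title{Wentzell boundary conditions for nonlocal operators in higher dimensions and their Feller processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
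\begin{abstract}
We study which boundary conditions turn a Caputo type L\'evy operator on a smooth bounded domain of $\R^d$, $d\ge2$, into a Feller generator. The operator has order $\alpha\in(0,2)$ and no diffusion part, and it need not be symmetric, isotropic or self-similar. Every Feller realisation obeys a condition of Wentzell type, in which the normal derivative is taken with respect to the mean exit time. Conversely, every transversal condition of this type with Lipschitz data determines a Feller process. Killing, reflection, stickiness, jumps into the domain and motion along the boundary may be combined, and each may degenerate. We identify the condition that belongs to Skorokhod reflection, and we extend the one-dimensional fast-forwarding condition to a zero flux condition that preserves Lebesgue measure.
\end{abstract}
\begin{keyword}
nonlocal operator, Wentzell boundary condition, L\'evy process, Feller process
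\MSC[2020]{35S15; 60J50; 60J35; 60G51}
\end{keyword}
\end{frontmatter}

\tableofcontents

\section{Introduction}
A transport equation on a bounded region needs a rule for the mass that reaches the edge. One would like to know all the available rules, and what each of them does to a particle. For diffusions this is classical. Feller \cite{Fe} settled the case of an interval. In several dimensions Wentzell \cite{We} found the general form of the boundary condition, and Sato and Ueno \cite{SU} and Bony, Courr\`ege and Priouret \cite{BCP} constructed the semigroups. That theory admits jumps, but it relies on a second order part \cite{Ta}.

For operators without such a part, Baeumer, Kov\'acs and Toniazzi \cite{BKT1,BKT2} treated one-sided L\'evy processes on $[-1,1]$. Their backward generators are restrictions of a single Caputo type operator. Killing, reflecting and fast-forwarding differ only in the conditions at the end points. In the stable case, fast-forwarding at $-1$ is the condition
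\begin{equation}\label{eq:1d}
\int_{-1}^1u'(y)(y+1)^{1-\alpha}\,\dd y=0 .
\end{equation}
Those papers are motivated by the problem of classifying boundary conditions, and \cite[Section 1.3]{BKT1} proposes other stable processes and higher dimensions as the next steps.

In higher dimensions, as far as we know, only particular conditions have been treated. Viscosity solutions of Neumann problems are studied in \cite{BCGJ,BGJ}, and a zero flux condition in a half-space is studied in \cite{CMP}. The closest work is by B\'ethencourt and Fournier \cite{BF}. They use It\^o synthesis to build two kinds of reflected isotropic stable processes in strongly convex domains, which leave the boundary either continuously or by power law jumps. Boundary conditions for the regional fractional Laplacian, and for operators with zero exterior data, appear in \cite{Wa} and \cite{Gr}.

Our aim is a counterpart of the Wentzell and Sato--Ueno theory for pure jump operators. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded smooth domain with boundary $\Gamma$ and inward unit normal $n$. Let $Y$ be a L\'evy process with generator $L$, whose L\'evy density is smooth and comparable to $|y|^{-d-\alpha}$ near the origin. A jump that would leave $\Omega$ is made to end on $\Gamma$, for instance at the point nearest to its target or at the point where it crosses. If $k(x,z)$ is the resulting rate of jumps from $x$ to $z$, the backward operator is
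\begin{equation}\label{eq:A}
Au(x)=L(u\ind_\Omega)(x)+\int_\Gamma u(z)k(x,z)\,\dd z,\qquad x\in\Omega .
\end{equation}
On an interval both rules give the Caputo type operator of \cite{BKT1,BKT2}; see also \cite{Ko}. We give $A$ its maximal domain in $C(\Om)$, and we call any Feller generator on $C(\Om)$ that is a restriction of $A$ a \emph{realisation}. With $h$ the mean exit time of $Y$ from $\Omega$, our normal derivative is
\begin{equation}\label{eq:dh}
\partial_hu(z)=\lim_{r\downarrow0}\frac{u(z+rn(z))-u(z)}{h(z+rn(z))}.
\end{equation}
For the fractional Laplacian the denominator behaves like $r^{\alpha/2}$ \cite{RS}. For skewed stable processes the exponent changes along $\Gamma$ \cite{DRSV}.

The following statement summarises Theorems \ref{thm:nec} and \ref{thm:suf}.

\begin{theorem}\label{thm:main}
Assume {\rm(H0)} and {\rm(H1)} of Section \ref{sec:pre}.
\begin{enumerate}[(i)]
\item Every realisation of $A$ satisfies, at each point of $\Gamma$, a nontrivial Wentzell condition with normal derivative $\partial_h$.
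\item Conversely, let
\begin{equation}\label{eq:W}
\begin{split}
Wu(z)={}&B(u|_\Gamma)(z)-p_1(z)u(z)+p_2(z)\partial_hu(z)-p_3(z)Au(z)\\
&+\int_{\Om}\big(u(y)-u(z)\big)J(z,\dd y)
\end{split}
\end{equation}
be transversal and have Lipschitz data, in the sense of {\rm(H2)} in Section \ref{sec:suf}. Then the closure of $A$ on the classical solutions of $Wu=0$ generates a Feller semigroup on $C(\Om)$.
\end{enumerate}
\end{theorem}

The terms of \eqref{eq:W} have the following meaning, which is justified by the approximation in Theorem \ref{thm:suf}.
\begin{enumerate}
\item $B$ generates a motion on $\Gamma$, such as a possibly degenerate diffusion.
\item $p_1$ kills the particle.
\item $p_2$ reflects it, as a limit of restarts at a small distance from $\Gamma$.
\item $p_3$ makes it spend positive time on $\Gamma$.
\item $J$ makes it jump from $\Gamma$, possibly with infinite intensity.
\end{enumerate}
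Table \ref{tab} lists the counterparts of the three conditions of \cite{BKT2}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
&Condition&Jumps end at&Process\\\hline
D&$u=0$&(any rule)&$Y$ killed on leaving $\Omega$ (classical)\\\hline
N$^*$&$\partial_hu=0$&nearest point&Skorokhod reflection (Corollary \ref{cor:refl})\\\hline
N&$n\cdot\mathcal Fu=0$&crossing point&dual to its version for $-Y$ (Corollary \ref{cor:flux})\\\hline
\end{tabular}
\caption{\label{tab}In the last two rows $\Omega$ is convex. In the last row $Y$ is stable with $\alpha>1$, and $\mathcal F$ is the flux \eqref{eq:flux}, which generalises \eqref{eq:1d}.}
\end{table}

On an interval the boundary condition amounts to two linear equations. Here it is an integro-differential equation on $\Gamma$, whose kernel is not explicit, whose order may vary, and which need not be elliptic. The main step is Proposition \ref{prop:tan}: solving the Dirichlet problem and dividing by $h$ commutes with tangential differentiation, up to an error of order less than one. The maximum principle then gives Lipschitz bounds on $\Gamma$ for all admissible data at once.

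The reduction to an equation on $\Gamma$ is due to Sato and Ueno, and our proof of (i) adapts Wentzell's. Lemma \ref{lem:rate} follows Bogdan's oscillation argument \cite{Bo}. The idea that a quotient of solutions is smoother than either solution comes from the higher order boundary Harnack principles of \cite{DS,AR}.

The results have three limits. First, (H0) asks for jumps in all directions, so L\'evy measures carried by a half-space are excluded. Second, as for diffusions, (ii) needs regularity and integrability that (i) does not provide. Third, deleting the time that a two-sided process spends outside $\Omega$ changes its jumps inside $\Omega$, so literal fast-forwarding is not a realisation of $A$. What carries over is the condition \eqref{eq:1d}.

Section \ref{sec:pre} sets up the Dirichlet problem, and Section \ref{sec:dh} studies $\partial_h$. Section \ref{sec:W} proves Theorem \ref{thm:main}. Section \ref{sec:ex} treats the forward equation and Table \ref{tab}.

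\section{Preliminaries}\label{sec:pre}
We rescale so that $\operatorname{diam}\Omega\le1$, and put $\delta(x)=\operatorname{dist}(x,\Gamma)$. Radii range over a fixed bounded interval. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on points, radii or the functions being estimated. We write $\|w\|_{s;B(x,r)}$ for the $C^s(B(0,1))$ norm of $w(x+r\,\cdot)$, and $\Lip\varphi=\|\nabla_\Gamma\varphi\|_\infty$ for $\varphi$ on $\Gamma$. The norm $\|f\|_{\Lip}$ includes $\|f\|_\infty$. Functions in $C_0(\Omega)$ are extended by zero.

\subsection{L\'evy processes}
The generator of $Y$ is
\[
Lw(x)=b\cdot\nabla w(x)+\int\big(w(x+y)-w(x)-y\cdot\nabla w(x)\ind_{\{|y|<1\}}\big)\nu(y)\,\dd y .
\]
\begin{description}
\item[(H0)] The function $\nu$ is smooth and positive on $\R^d\setminus\{0\}$. For some $\alpha\in(0,2)$ we have $|\nabla^j\nu(y)|\le C_j|y|^{-d-\alpha-j}$ for all $j\ge0$, and $\nu(y)\gtrsim|y|^{-d-\alpha}$ for $|y|\le1$. The vectors $b_r=b-\int_{r\le|y|<1}y\nu(y)\,\dd y$ satisfy $|b_r|\lesssim r^{1-\alpha}$ for $r\le1$.
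\end{description}
The last condition is automatic if $\alpha>1$, and it says that there is no drift if $\alpha<1$. All strictly stable processes with a smooth positive spectral density satisfy (H0), and so do their exponentially tempered versions.

For $r\le1$, the process $r^{-1}Y_{r^\alpha t}$ satisfies (H0) with the same constants. We denote its generator by $L_r$ and its L\'evy density by $\nu_r$. Fix $\sigma\in(0,\alpha\wedge1)$ such that $(\alpha,\alpha+\sigma]$ contains no integer. We recall two standard facts.

\begin{lemma}\label{lem:std}
\begin{enumerate}[(i)]
\item For bounded $t$, the density of $Y_t-Y_0$ is $\lesssim t(t^{1/\alpha}+|y|)^{-d-\alpha}$.
\item Let $w$ be bounded, and let $Lw=g$ in distributions on $B(x,r)$. Put
\[
T=\sup_{B(x,r)}|w|+r^\alpha\int_{|y-x|>r}|w(y)|\,|y-x|^{-d-\alpha}\,\dd y .
\]
Then, for fixed $\vartheta<1$ and $s<\alpha$,
\[
\|w\|_{s;B(x,\vartheta r)}\lesssim T+r^\alpha\sup_{B(x,r)}|g|,\qquad
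\|w\|_{\alpha+\sigma;B(x,\vartheta r)}\lesssim T+r^\alpha\|g\|_{\sigma;B(x,r)} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling take $t=r=1$. Split $\nu$ smoothly into a part supported near $0$ and a part that is $\lesssim(1+|y|)^{-d-\alpha}$ with all its derivatives. The first part, with the drift, has a smooth exponent $\Psi_0$. Splitting its L\'evy--Khintchine integral at $|y|=1/|\xi|$ gives $|\nabla^j\Psi_0|\lesssim|\xi|^{\alpha-j}$ and $\operatorname{Re}\Psi_0\gtrsim|\xi|^\alpha$ for $|\xi|\ge1$.

Hence $e^{-\Psi_0}$ is a Schwartz function. The $j$-th convolution power of the second part is at most $C^j(1+|y|)^{-d-\alpha}$, and (i) follows. The second part contributes to $Lw$ a multiple of $w$ and a smooth function controlled by $T$. So (ii) is local H\"older regularity for an elliptic symbol of order $\alpha$, obtained from a parametrix and \cite[Chapter VI, Section 5.3]{St}.
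\end{proof}

Let $\tau$ be the exit time from $\Omega$. Put
\[
G_\lambda f(x)=\E_x\int_0^\tau e^{-\lambda t}f(Y_t)\,\dd t,\qquad G=G_0,\qquad h=G1,
\]
and $\kappa(x)=\int_{\Omega^c}\nu(y-x)\,\dd y\asymp\delta(x)^{-\alpha}$.

A bump function of width $r$ satisfies $|L\psi|\lesssim r^{-\alpha}$. By Dynkin's formula, the mean exit time of $B(x,r)$ from its centre is therefore $\gtrsim r^\alpha$. So $Y$ leaves $B(x,\delta(x)/2)$ by a jump into $\Omega^c$ with probability at least $c>0$.

Now $1-G\kappa$ is the probability of not leaving $\Omega$ by a jump from inside. By the strong Markov property its supremum is at most $1-c$ times itself, so $G\kappa=1$. The compensation formula gives
\begin{equation}\label{eq:IW}
Gg(x)\asymp\E_x\big[(\delta^\alpha g)(Y_{\tau-})\big],\qquad g\ge0 .
\end{equation}

If $|g|\lesssim\delta^{-\alpha}$, the strong Markov property and mollification show that $(\lambda-L)G_\lambda g=g$ in distributions on $\Omega$. Conversely, Dynkin's formula on an exhaustion of $\Omega$ gives
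\begin{equation}\label{eq:Dy}
w=G_\lambda(\lambda-L)w\quad\text{if }w\in C_0(\Omega)\cap C^{\alpha+\sigma}_{\rm loc}(\Omega)\text{ and }|Lw|\lesssim\delta^{-\alpha}.
\end{equation}

Let $\varrho\asymp\delta$ be smooth in $\Omega$, equal to $\delta$ near $\Gamma$, and zero outside $\Omega$. For $y\in\Omega$ we have
\[
\big|(\varrho(y)/\varrho(x))^\epsilon-1\big|\lesssim\epsilon\,\big|\log(\varrho(y)/\varrho(x))\big|\,(1+|y-x|/\delta(x))^\epsilon,
\]
and the scaled derivatives near $x$ are $O(\epsilon)$. Thus $L\varrho^\epsilon=\varrho^\epsilon(-\kappa+O(\epsilon)\delta^{-\alpha})\le-c$ for a small $\epsilon>0$, and
\begin{equation}\label{eq:hup}
h\lesssim\delta^\epsilon .
\end{equation}
In particular, $G_\lambda$ maps bounded functions into $C_0(\Omega)$.

\subsection{Return kernels and the Caputo type operator}
For $e\in\R^d$, consider the vector field $e-(e\cdot n)n$ on $\Gamma$. Extend it so that it is constant in the coordinates $(z,r)\mapsto z+rn(z)$ near $\Gamma$, and cut it off smoothly in $r$. Call the result $X=X_e$ and its flow $F_t$. We always take $|e|=1$. Then $\delta\circ F_t=\delta$, and $F_t(z+rn(z))=F_tz+rn(F_tz)$ for small $r$. Moreover $|\varphi\circ F_t-\varphi|\le|t|\Lip\varphi$ on $\Gamma$.

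\begin{description}
\item[(H1)] The function $k\ge0$ is $C^1$ on $\Omega\times\Gamma$, and $\int_\Gamma k(x,z)\,\dd z=\kappa(x)$. Uniformly in $e$,
\[
k+|x-z|\,|\nabla_xk|+\big|X(x)\cdot\nabla_xk+X(z)\cdot\nabla_zk\big|\lesssim|x-z|^{1-d-\alpha}.
\]
\end{description}

\begin{example}\label{ex:k}
Let $\Omega$ be convex. The nearest point rule and the crossing point rule give, respectively,
\[
k=\int_0^\infty\nu(z-rn(z)-x)j(z,r)\,\dd r,\qquad
k=(x-z)\cdot n(z)\int_1^\infty\nu(r(z-x))r^{d-1}\,\dd r .
\]
Here $j\lesssim(1+r)^{d-1}$ is the Jacobian of the exterior normal coordinates. Both kernels satisfy (H1), because $|X(x)-X(z)|\lesssim|x-z|$ and $|z-rn(z)-x|\asymp|x-z|+r$. In a general domain one may cut off the first integral smoothly at small $r$, and spread the remaining jumps uniformly over $\Gamma$.
\end{example}

Put $Q\varphi(x)=\int_\Gamma k(x,z)\varphi(z)\,\dd z$. We say that $u\in C(\Om)$ belongs to $\Dom A$ if the distribution \eqref{eq:A} is the restriction of a function $Au\in C(\Om)$. The operator $A$ is closed, and $A1=0$.

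Set $H_\lambda\varphi=G_\lambda Q\varphi$ in $\Omega$ and $H_\lambda\varphi=\varphi$ on $\Gamma$, and write $H=H_0$. Then $H_\lambda1(x)=\E_xe^{-\lambda\tau}$. If $\varphi$ is H\"older continuous of order $\gamma<\alpha\wedge1$, then (H1) gives
\begin{equation}\label{eq:Q}
|Q(\varphi-\varphi(z))(y)|\lesssim\|\varphi\|_{C^\gamma}|y-z|^\gamma\delta(y)^{-\alpha},\qquad z\in\Gamma .
\end{equation}
As $x\to z$, we have $\tau\to0$ in probability. So \eqref{eq:IW} shows that $H\varphi(x)\to\varphi(z)$. By approximation and the identity $H_\lambda=H-\lambda G_\lambda H$, each $H_\lambda$ maps $C(\Gamma)$ into $C(\Om)$. With \eqref{eq:Dy} we obtain, for $\lambda\ge0$, $f\in C(\Om)$ and $\varphi\in C(\Gamma)$,
\begin{equation}\label{eq:rep}
u\in\Dom A,\quad(\lambda-A)u=f,\quad u|_\Gamma=\varphi\qquad\Longleftrightarrow\qquad u=H_\lambda\varphi+G_\lambda f .
\end{equation}
Consequently, any Feller process on $\Om$ that follows $Y$ until $\tau$, and then lands on $\Gamma$ according to $k$, is generated by a realisation of $A$.

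\section{The normal derivative}\label{sec:dh}
\subsection{The mean exit time}
Fix $z\in\Gamma$; all estimates are uniform in $z$. Let $\Omega_r=\Omega\cap B(z,r)$, let $\tau_r$ be its exit time, and put $h_r(x)=\E_x\tau_r$. Define
\[
m(r)=r^\alpha\Big(1+\int\frac{h(y)\,\dd y}{(r+|y-z|)^{d+\alpha}}\Big),\qquad
I(r)=1+\int_{|y-z|>r}\frac{h(y)\,\dd y}{|y-z|^{d+\alpha}} .
\]
Clearly $m(2r)\asymp m(r)$ and $m(1)\asymp1$.

\begin{lemma}\label{lem:h}
There is $\beta\in(0,\alpha\wedge1)$ such that the following hold.
\begin{enumerate}[(a)]
\item $h\lesssim m(r)$ on $B(z,2r)$, and $I(r)\asymp r^{-\alpha}m(r)$.
\item For $x\in\Omega_{r/2}$, we have $h(x)\asymp I(r)h_r(x)$ and $\Pp_x[\tau_r<\tau]\lesssim h(x)/m(r)$. If $z$ is a nearest boundary point to $x$, then $h(x)\asymp m(\delta(x))$.
\item $m(r)\gtrsim(r/R)^\beta m(R)$ for $r\le R$. In particular $m(r)\gtrsim r^\beta$ and $h\gtrsim\delta^\beta$.
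\item Let $z$ be a nearest boundary point to $x$, and let $r$ run over the numbers $2^j\delta(x)<2$, $j\ge0$. If $|g(y)|\le\delta(y)^{-\alpha}\omega(r)$ whenever $|y-z|\le r$, then
\[
G|g|(x)\lesssim h(x)\sum_r\omega(r)/m(r).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $h(x)\le t+\E_xh(Y_t)$. Taking $t=r^\alpha$ in Lemma \ref{lem:std}(i) gives the first claim. It implies
\[
r^{-\alpha}m(r)\le I(\vartheta r)+C\vartheta^dr^{-\alpha}m(r),\qquad\vartheta<1 .
\]
Fix $\vartheta$ small, absorb the last term, and use the doubling of $m$. This gives $I(r)\gtrsim r^{-\alpha}m(r)$. The reverse bound is immediate.

(b) Apply Dynkin's formula to a smooth function equal to $0$ on $B(z,r/2)$ and to $1$ off $B(z,r)$. This gives
\begin{equation}\label{eq:esc}
\Pp_x[|Y_{\tau_r}-z|\ge r]\lesssim r^{-\alpha}h_r(x),\qquad x\in\Omega_{r/2}.
\end{equation}
Now use $h(x)=h_r(x)+\E_xh(Y_{\tau_r})$. Counting the jumps out of $B(z,r)$ gives $h\gtrsim I(r)h_r$. For the upper bound, use (a) and \eqref{eq:esc} on $B(z,2r)$, and the compensation formula outside it. The escape bound then follows from \eqref{eq:esc}. For the last claim take $r=4\delta(x)$ and use $h_r(x)\gtrsim\delta(x)^\alpha$.

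(c) Let $\psi(x)=(1-|x|^2)_+^\beta$ with $\beta<\alpha\wedge1$. Put $\rho=1-|x|$ and $e=-x/|x|$. As $\rho\to0$, the functions $\psi(x+\rho y)/\psi(x)$ converge to $\chi(y)=(1+y\cdot e)_+^\beta$, pointwise and in $C^2$ near $0$. They are bounded by $(1+|y|)^\beta$. Hence
\[
\rho^\alpha L\psi(x)/\psi(x)=L_\rho\chi(0)+o(1).
\]
If $\alpha>1$, then
\[
L_\rho\chi(0)=O(\rho^{\alpha-1})+\int\big(\chi(y)-1-\beta y\cdot e\big)\nu_\rho(y)\,\dd y .
\]
As $\beta\uparrow1$, the integral tends, uniformly in $\rho$, to $\int(1+y\cdot e)_-\,\nu_\rho(y)\,\dd y$, which is at least $c>0$ for small $\rho$. If $\alpha\le1$, then
\[
L_\rho\chi(0)\ge-C+c\int_{1<|y|<1/\rho}(y\cdot e)_+^\beta|y|^{-d-\alpha}\,\dd y,
\]
with constants independent of $\beta$.

In both cases we can fix $\beta$ close to $\alpha\wedge1$ so that $L\psi(x)\ge0$ for small $\rho$. Then $L\psi\ge-C$ in the unit ball, so the mean exit time of that ball is $\gtrsim\psi$. Only the constants in (H0) were used.

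Rescale this to the ball of diameter $R$ that touches $\Gamma$ from inside at $z$. For small $R$ and $r\le R/4$ we get $h_R(z+rn)\gtrsim R^\alpha(r/R)^\beta$. Now (a) and (b) give (c) for these radii, and doubling gives the rest.

(d) By (b), $\Pp_x[|Y_{\tau-}-z|>r/2]\lesssim h(x)/m(r)$ for $r\ge8\delta(x)$. For the first three radii, $h(x)/m(r)\asymp1$. Decompose \eqref{eq:IW} into annuli.
\end{proof}

\subsection{Boundary expansion}
\begin{lemma}\label{lem:rate}
There is $\eta>0$ with the following property. Suppose that $|w|\le1$, that $w=0$ off $\Omega$, and that $w(x)=\E_xw(Y_{\tau_R})$ on $\Omega_R$. Then there is a number $c_w$ with $|c_w|\lesssim1/m(R)$ and
\[
|w/h-c_w|\lesssim(r/R)^\eta/m(R)\quad\text{on }\Omega_r,\qquad r\le R/2 .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:h}(b), $|w|\lesssim h/m(R)$ on $\Omega_{R/2}$. Let $\vartheta\le1/4$ and $r_j=\vartheta^jR$. For $j\ge1$, let $[a_j,a_j+o_j]$ be the smallest interval containing the values of $w/h$ on $\Omega_{r_j}$. Put $o_0=1/m(r_1)+1/m(R)$. Constants below do not depend on $\vartheta$.

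Fix $j\ge1$ and put $\rho=2r_{j+1}$. By Lemma \ref{lem:h}(a) and (c),
\[
I(r')/I(r)\lesssim(r/r')^{\alpha-\beta},\qquad r\le r' .
\]
So $I(r_j)\le I(\rho)/2$ if $\vartheta$ is small. The functions $w-a_jh$ and $(a_j+o_j)h-w$ are nonnegative on $\Omega_{r_j}$ and add up to $o_jh$. One of them, call it $v$, therefore satisfies
\[
\int_{\rho<|y-z|<r_j}v(y)|y-z|^{-d-\alpha}\,\dd y\ge o_jI(\rho)/4 .
\]
We have $|v|\le o_ih$ on $\Omega_{r_i}$ for $1\le i<j$, and $|v|\le1+Ch/m(R)$ everywhere. Also $|v-\E_\cdot v(Y_{\tau_\rho})|\lesssim h_\rho/m(R)$. The compensation formula now gives, on $\Omega_{r_{j+1}}$,
\[
v\ge h_\rho\Big(c\,o_jI(\rho)-C\sum_{i=0}^{j-1}o_iI(r_{i+1})\Big).
\]
Divide by $h\asymp I(\rho)h_\rho$. For some $c'\in(0,1)$ we obtain
\[
o_{j+1}\le(1-c')o_j+C'\sum_{i=0}^{j-1}\vartheta^{(\alpha-\beta)(j-i)}o_i .
\]
Let $q=1-c'/2$, and fix $\vartheta$ so small that $C'\sum_{l\ge1}(\vartheta^{\alpha-\beta}/q)^l\le c'/2$. Induction gives $o_j\le q^j\max(o_0,o_1/q)$. For this fixed $\vartheta$ the maximum is $\lesssim1/m(R)$, which proves the lemma.
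\end{proof}

From now on we fix $\gamma\in(\beta,\alpha\wedge1)$, and decrease $\eta$ so that $\beta+\eta<\gamma$.

\begin{proposition}\label{prop:exp}
Let $u\in\Dom A$ with $\varphi=u|_\Gamma\in C^\gamma(\Gamma)$. Put $M=\|\varphi\|_{C^\gamma}+\|Au\|_\infty$. Then the limit \eqref{eq:dh} exists uniformly in $z$, $|\partial_hu|\lesssim M$, and
\begin{equation}\label{eq:exp}
|u(x)-u(z)-\partial_hu(z)h(x)|\lesssim Mr^\eta m(r),\qquad x\in\Om,\ |x-z|\le r .
\end{equation}
In particular, if $z$ is a nearest boundary point to $x$, then
\begin{equation}\label{eq:exp2}
u(x)=u(z)+\big(\partial_hu(z)+O(M\delta(x)^\eta)\big)h(x).
\end{equation}
\end{proposition}
\begin{proof}
Take $M=1$. By \eqref{eq:rep}, $u-u(z)=Gg$ in $\Omega$, where $g=Q(\varphi-\varphi(z))-Au$. By \eqref{eq:Q}, $|g(y)|\lesssim|y-z|^\gamma\delta(y)^{-\alpha}$.

For dyadic $R\le1$, let $w_R=G(g\ind_{\{R/2<|\cdot-z|\le R\}})$. Then $|w_R|\lesssim R^\gamma$ by \eqref{eq:IW}, and Lemma \ref{lem:rate} applies with radius $R/2$. It gives constants $c_R$ with $|c_R|\lesssim R^{\gamma-\beta}$. On $\Omega_r$ it gives
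\[
|w_R-c_Rh|\lesssim
\begin{cases}
r^\eta m(r)R^{\gamma-\beta-\eta},&R\ge4r,\\
R^\gamma+m(r)R^{\gamma-\beta},&R<4r .
\end{cases}
\]
Sum over $R$ and use $m(r)\gtrsim r^\beta$. This proves \eqref{eq:exp} in $\Omega$, with coefficient $\sum_Rc_R$, and on $\Gamma$ by continuity. Lemma \ref{lem:h}(b) turns it into \eqref{eq:exp2}, which identifies the coefficient as the uniform limit \eqref{eq:dh}.
\end{proof}

\subsection{Tangential regularity}
For $v\in C(\Om)$ and $y\in\Omega$, put
\[
[v]_y=\sup_{y'\in\Om}|v(y')-v(y)|\,\big(1+|y'-y|/\delta(y)\big)^{-\gamma}.
\]
On functions that are locally $C^{\alpha+\sigma}$, we evaluate \eqref{eq:A} pointwise.

\begin{lemma}\label{lem:com}
Let $v\in\Dom A$ with $Av\in C^\sigma_{\rm loc}(\Omega)$. Then $v\in C^{\alpha+\sigma}_{\rm loc}(\Omega)$. For small $|t|$ and all $y\in\Omega$,
\[
\big|A(v\circ F_t)(F_{-t}y)-Av(y)\big|\lesssim|t|\big(\delta(y)^{-\alpha}[v]_y+\|Av\|_{\sigma;B(y,\delta(y)/2)}\big).
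\]
\end{lemma}
\begin{proof}
Subtract a constant so that $v(y)=0$. Write $w=v\ind_\Omega$, $\varphi=v|_\Gamma$ and $r=\delta(y)/8$. Let $K$ be the bracket on the right. By (H1), $\|Q\varphi\|_{\sigma;B(y,4r)}\lesssim K$. Since $Lw=Av-Q\varphi$, Lemma \ref{lem:std}(ii) gives
\[
\|w\|_{\alpha+\sigma;B(y,2r)}\lesssim r^\alpha K .
\]

Put $\Phi=F_{-t}$, and change variables by $\Phi$ in both integrals that define $A(v\circ F_t)(\Phi y)$. The kernel $k(y,z)$ changes by $O(|t|\,|y-z|^{1-d-\alpha})$, which costs $O(|t|K)$. The kernel $\nu(y'-y)$ becomes
\[
\nu(\Phi y'-\Phi y)\det D\Phi(y')=\nu(y'-y)+O(|t|\,|y'-y|^{-d-\alpha}).
\]
If $\alpha<1$, no compensation is needed, and this also costs $O(|t|K)$.

If $\alpha\ge1$, write $L$ with cutoff radius $r$ and drift $b_r$. The change of kernel then acts on the compensated increment, at the same cost. There are three further errors:
\begin{itemize}
\item the compensator $(y'-y)\cdot\nabla w(y)$ changes by $O(|t|\,|y'-y|^2|\nabla w(y)|)$;
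\item the cutoff changes on a shell of thickness $O(|t|r)$;
\item the drift changes by $O(|t|r^{1-\alpha})$.
\end{itemize}
Each costs $O(|t|r^{1-\alpha}|\nabla w(y)|)=O(|t|K)$.
\end{proof}

Define
\[
Dv(x)=\limsup_{t\to0}\frac{|v(F_tx)-v(x)|}{|t|},\qquad h^*=(1+|\log\delta|)\,h,
\]
with $h^*=0$ on $\Gamma$. By \eqref{eq:hup}, $h^*$ is bounded.

\begin{proposition}\label{prop:tan}
Let $\lambda\ge0$, let $\varphi$ and $f$ be Lipschitz, and let $u=H_\lambda\varphi+G_\lambda f$. Put $M=\|\varphi\|_{C^\gamma}+\|f\|_{\Lip}$. If $x\in\Omega$ has nearest boundary point $z$, then
\begin{align}
Du(x)&\le\Lip\varphi\;H_\lambda1(x)+C_\lambda Mh^*(x),\label{eq:t1}\\
D\big(u-\partial_hu(z)h\big)(x)&\le\Lip\varphi\;H_\lambda1(x)+C_\lambda Mh(x).\label{eq:t2}
\end{align}
In particular $Dh\lesssim h^*$.
\end{proposition}
\begin{proof}
Constants may depend on $\lambda$. For \eqref{eq:t1}, let $v=u$ and $\omega(r)=m(r)$. For \eqref{eq:t2}, let $v=u-\partial_hu(z)h$ and $\omega(r)=r^\eta m(r)$.

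In both cases $|v-u(z)|\lesssim M\omega(r)$ on $\Om\cap B(z,r)$, by Proposition \ref{prop:exp}. Also $\omega(R)\lesssim(R/r)^\gamma\omega(r)$ for $R\ge r$. Hence $[v]_y\lesssim M\omega(r)$ for $y\in\Omega_r$.

We have $Au=\lambda u-f$ and $Ah=-1$. The first estimate in Lemma \ref{lem:std}(ii), applied to $u\ind_\Omega$, therefore gives
\[
\|Av\|_{\sigma;B(y,\delta(y)/2)}\lesssim M\lesssim M\delta(y)^{-\alpha}\omega(r),\qquad y\in\Omega_r .
\]
Put $f_v=(\lambda-A)v$, and suppose for the moment that
\begin{equation}\label{eq:fv}
|f_v\circ F_t-f_v|\lesssim|t|M .
\end{equation}
Let $g=(\lambda-A)(v\circ F_t)-f_v$. Lemma \ref{lem:com} shows that $|g(y)|\lesssim|t|M\delta(y)^{-\alpha}\omega(r)$ whenever $|y-z|\le r$ and $r\ge|t|$. Applying \eqref{eq:Dy} to $v\circ F_t-H_\lambda(\varphi\circ F_t)$, we get
\[
v\circ F_t-v=H_\lambda(\varphi\circ F_t-\varphi)+G_\lambda g .
\]
The first term is at most $|t|\Lip\varphi\,H_\lambda1$ in modulus. For $|t|\le\delta(x)$, Lemma \ref{lem:h}(d) bounds the second term at $x$ by $C|t|Mh(x)\sum_r\omega(r)/m(r)$. The sum is $\lesssim1+|\log\delta(x)|$ in the first case, and bounded in the second.

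It remains to check \eqref{eq:fv}. In the first case $f_v=f$, so \eqref{eq:t1} is proved. Taking $\lambda=0$, $\varphi=0$ and $f=1$ gives $Dh\lesssim h^*\lesssim1$. Thus $|h\circ F_t-h|\lesssim|t|$. This gives \eqref{eq:fv} in the second case, where $f_v=f-\partial_hu(z)(1+\lambda h)$.
\end{proof}

\section{Wentzell boundary conditions}\label{sec:W}
\subsection{The conditions are necessary}
Let $\D^2=\{v\in\Dom A:v|_\Gamma\in C^2(\Gamma)\}$. Fix $z\in\Gamma$. Choose a smooth map $\xi:\Om\to\R^{d-1}$ with $\xi(z)=0$, which near $z$ is constant along normals and is a chart of $\Gamma$. Let $\nabla'$ denote differentiation on $\Gamma$ in this chart.

A \emph{Wentzell functional at $z$} has the form
\begin{align*}
W_zv={}&\tfrac12\operatorname{tr}\big(\Sigma\,\nabla'^2v(z)\big)+V\cdot\nabla'v(z)-p_1v(z)+p_2\partial_hv(z)-p_3Av(z)\\
&+\int_{\Om\setminus\{z\}}\big(v(y)-v(z)-\xi(y)\cdot\nabla'v(z)\big)J(\dd y),\qquad v\in\D^2 .
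\end{align*}
Here $\Sigma$ is a nonnegative matrix, $V\in\R^{d-1}$ and $p_i\ge0$. The measure $J$ integrates $|y-z|^2+h(y)$.

Functions in the domain of a realisation need not have smooth traces. We therefore say that $u\in\Dom A$ satisfies $W_zu=0$ in the \emph{viscosity sense} if
\[
W_zv\ge0\quad\text{for all }v\in\D^2\text{ with }v\ge u,\ v(z)=u(z),\ Av(z)=Au(z),
\]
and the same holds for $-u$. If $\psi\in C^2(\Gamma)$ touches $u|_\Gamma$ from above at $z$, then $u+H(\psi-u|_\Gamma)$ is such a test function. For $u\in\D^2$ the condition implies $W_zu=0$.

\begin{theorem}\label{thm:nec}
Assume {\rm(H0)} and {\rm(H1)}, and let $\mathcal G$ be a realisation of $A$. For each $z\in\Gamma$ there is a Wentzell functional $W_z$, whose coefficients are not all zero, such that every $u\in\Dom\mathcal G$ satisfies $W_zu=0$ in the viscosity sense.
\end{theorem}
\begin{proof}
Put $\rho(y)=|y-z|^2+h(y)$. Near $z$ we have $\rho\asymp|\xi|^2+h$, because $\delta^2\lesssim h$. Let $\mathcal K$ be the closure of the image of $\Om\setminus\{z\}$ under
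\[
y\mapsto\big(y,\ \xi(y)\otimes\xi(y)/\rho(y),\ h(y)/\rho(y)\big).
\]
This set is compact. Its points $(z,\Theta,\mu)$ over $z$ satisfy $\Theta\ge0$, $\mu\ge0$ and $\operatorname{tr}\Theta+\mu>0$.

Let $v\in\D^2$. By \eqref{eq:exp2}, the continuity of $\partial_hv$ and Taylor's formula on $\Gamma$, the function
\[
R_v=\big(v-v(z)-\xi\cdot\nabla'v(z)\big)/\rho
\]
extends continuously to $\mathcal K$. Its value at $(z,\Theta,\mu)$ is $\frac12\operatorname{tr}(\Theta\nabla'^2v(z))+\mu\,\partial_hv(z)$.

Let $P_t$ be the semigroup of $\mathcal G$. Put
\[
\pi_t=t^{-1}P_t(z,\cdot),\qquad c_t=t^{-1}(1-P_t1(z)),\qquad
\Lambda_t=1+c_t+\Big|\int\xi\,\dd\pi_t\Big|+\int\rho\,\dd\pi_t .
\]
Along a sequence $t\downarrow0$, the quantities $c_t/\Lambda_t$, $1/\Lambda_t$ and $\int\xi\,\dd\pi_t/\Lambda_t$ converge to limits $p_1$, $p_3$ and $V$. We may also assume that $\rho\,\pi_t/\Lambda_t$ converges weakly to a measure $\pi$ on $\mathcal K$. Then $p_1+p_3+|V|+\pi(\mathcal K)=1$.

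Let $J=\pi/\rho$ away from $z$, and let $(\Sigma,p_2)$ be the integral of $(\Theta,\mu)$ over the points above $z$. These coefficients are not all zero. Along the sequence,
\[
\Lambda_t^{-1}\big(t^{-1}(P_tv(z)-v(z))-Av(z)\big)\to W_zv .
\]
If $v$ is a test function for $u\in\Dom\mathcal G$, the left side is at least the same expression for $u$. The latter tends to $0$.
\end{proof}

\subsection{The conditions are sufficient}\label{sec:suf}
We now take $W$ as in \eqref{eq:W}, where $J(z,\cdot)$ is a measure on $\Om\setminus\{z\}$. Write $J_t(z,E)=J(F_tz,F_tE)$.
\begin{description}
\item[(H2)]
\begin{enumerate}[(a)]
\item $B$ generates a conservative Feller semigroup on $C(\Gamma)$, and $\Lip(e^{tB}\varphi)\le e^{\omega_0t}\Lip\varphi$ for some $\omega_0\ge0$.
\item The functions $p_1,p_2,p_3$ are nonnegative and Lipschitz.
\item The quantity $\sup_z\int_{|y-z|\le r}(|y-z|+h^*(y))J(z,\dd y)$ is finite, and tends to $0$ with $r$. Uniformly in $z$ and $e$,
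\[
\int\big(|y-z|+h(y)\big)\,|J_t-J|(z,\dd y)\lesssim|t|,\qquad|t|\le1 .
\]
\item (Transversality.) For each $z$, either $p_2(z)+p_3(z)>0$ or $J(z,\Omega)=\infty$.
\end{enumerate}
\end{description}

\begin{example}
Condition (a) holds for $B=0$. It also holds for the diffusion $\sum_{i\ge1}V_i^2+V_0$ built from any finite family of smooth vector fields on $\Gamma$, by Gronwall's inequality for the derivative of the flow. For the fractional Laplacian, $J(z,\dd y)=\ind_\Omega(y)|y-z|^{-d-\vartheta}\dd y$ satisfies (c) and (d) whenever $0<\vartheta<\alpha/2$.
\end{example}

Let $\D$ be the set of $u\in\Dom A$ whose trace is Lipschitz and belongs to $\Dom B$. The classical solutions of the boundary condition form the set $\D_W=\{u\in\D:Wu=0\}$.

To approximate $W$, let $\chi$ be smooth with $\ind_{[1,\infty)}\le\chi\le\ind_{[1/2,\infty)}$. For small $\eps>0$, put
\[
x_\eps(z)=z+\eps n(z),\qquad p_2^\eps=p_2/h(x_\eps),\qquad J^\eps(z,\dd y)=\chi(|y-z|/\eps)J(z,\dd y).
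\]
Write $Wu=B(u|_\Gamma)+Su$, and define $W^\eps u=B(u|_\Gamma)+S^\eps u$ by
\[
S^\eps u(z)=-p_1u(z)-(p_3+\eps)Au(z)+p_2^\eps\big(u(x_\eps)-u(z)\big)+\int\big(u(y)-u(z)\big)J^\eps(z,\dd y).
\]
Since $\chi(|F_ty-F_tz|/\eps)-\chi(|y-z|/\eps)=O(|t|)$, the kernels $J^\eps$ satisfy (c) uniformly in $\eps$. They are finite and weakly continuous in $z$. Each $W^\eps$ satisfies (H2), with its third term counted as a jump.

\begin{theorem}\label{thm:suf}
Assume {\rm(H0)}, {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}[(i)]
\item The closure of $(A,\D_W)$ is a realisation of $A$. It is conservative if $p_1=0$.
\item Let $Z$ and $Z^\eps$ be the Feller processes of $W$ and $W^\eps$, with a common initial law. Then $Z^\eps\Rightarrow Z$ in the Skorokhod $J_1$ topology as $\eps\to0$.
\item If $B=0$, no other realisation has a domain whose elements all satisfy $Wu=0$ in the viscosity sense.
\end{enumerate}
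\end{theorem}

We prepare the proof with one observation and two lemmas. If $u\in\Dom A$ has a Lipschitz trace $\varphi$, then \eqref{eq:exp2} gives
\begin{equation}\label{eq:inc}
|u(y)-u(z)|\lesssim|y-z|\Lip\varphi+\big(\|\varphi\|_{C^\gamma}+\|Au\|_\infty\big)\big(h(y)+|y-z|\ind_{\{|y-z|\ge c\}}\big),
\end{equation}
where the last term is needed only if $\Gamma$ is disconnected.

Suppose that $u_\eps\to u$ and $Au_\eps\to Au$ uniformly, and that the traces have bounded Lipschitz norms. Then the traces converge in $C^\gamma$. Proposition \ref{prop:exp}, \eqref{eq:inc} and (c) yield
\begin{equation}\label{eq:conv}
S^\eps u_\eps\to Su\quad\text{and}\quad Su_\eps\to Su\qquad\text{uniformly on }\Gamma .
\end{equation}
In particular $Su$ is continuous. Put $a_\lambda=-S(H_\lambda1)$ and $a^\eps_\lambda=-S^\eps(H_\lambda1)$.

\begin{lemma}\label{lem:max}
For $\lambda>0$ we have $\min a_\lambda>0$, and $\min a_\lambda\to\infty$ as $\lambda\to\infty$. If $u\in\D$ satisfies $(\lambda-A)u\le0$ and $Wu\ge0$, then $u\le0$. Consequently,
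\begin{equation}\label{eq:ap}
\|u\|_\infty\le\lambda^{-1}\|(\lambda-A)u\|_\infty+\|Wu\|_\infty/\min a_\lambda,\qquad u\in\D .
\end{equation}
\end{lemma}
\begin{proof}
Let $w_\lambda=1-H_\lambda1$. It is positive in $\Omega$, and it increases to $1$ there, locally uniformly. We have
\[
a_\lambda=p_1+\lambda p_3+p_2\,\partial_hw_\lambda+\int w_\lambda\,\dd J .
\]
For small $r$, let $U=B(z+3rn(z),r)$. Then $\Pp_x[Y_{\tau_r}\in U]\gtrsim r^{-\alpha}h_r(x)\asymp h(x)/m(r)$ on $\Omega_{r/2}$. Hence $\partial_hw_\lambda(z)\gtrsim\inf_Uw_\lambda/m(r)$.

Since $m(r)\to0$ with $r$, the number $\partial_hw_\lambda(z)$ is positive and increases to $\infty$. By (d), so does $a_\lambda(z)$. Continuity and compactness make this uniform in $z$.

Now let $u$ be as in the statement, with trace $\varphi$. By \eqref{eq:rep}, $u\le H_\lambda\varphi$. Suppose that $\varphi$ has a positive maximum at $z$. Then $u\le\varphi(z)H_\lambda1$, with equality at $z$. Moreover $B\varphi(z)\le0$ and $Au(z)\ge\lambda\varphi(z)$. So $Wu(z)\le-\varphi(z)a_\lambda(z)<0$, a contradiction.

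For \eqref{eq:ap}, compare $\pm u$ with $K_1+K_2H_\lambda1$, where $K_1$ and $K_2$ are the two terms on its right side.
\end{proof}

Let $R^\eps=p_1+\lambda(p_3+\eps)+p_2^\eps+J^\eps(\cdot,\Om)$. Then
\begin{equation}\label{eq:aeps}
a_\lambda^\eps=R^\eps-p_2^\eps H_\lambda1(x_\eps)-\int H_\lambda1\,\dd J^\eps .
\end{equation}

\begin{lemma}\label{lem:lip}
Let $\varphi$ and $f$ be Lipschitz, let $u=H_\lambda\varphi+G_\lambda f$, and let $N\ge\max R^\eps$. Then
\[
\Lip(N\varphi+S^\eps u)\le\big(N-\min a_\lambda^\eps+C_1\big)\Lip\varphi+C_\lambda\big(\|\varphi\|_\infty+\|f\|_{\Lip}\big).
\]
The constants do not depend on $\eps$ or $N$, and $C_1$ does not depend on $\lambda$.
\end{lemma}
\begin{proof}
Let $M$ be as in Proposition \ref{prop:tan}. Fix $z$ and $e$, and write $\Delta v=v\circ F_t-v$ and $x=x_\eps(z)$. We compute the increment at $z$ of each part of $S^\eps u$.

\emph{Local terms.} Since $Au=\lambda\varphi-f$ on $\Gamma$, these contribute
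\[
-\big(p_1+\lambda(p_3+\eps)\big)\Delta\varphi+O(C_\lambda M|t|).
\]

\emph{Reflection.} Put $q_t=(u(F_tx)-\varphi(F_tz))/h(F_tx)$. Because $F_tx=x_\eps(F_tz)$, the increment is exactly
\[
-p_2^\eps\Delta\varphi+p_2^\eps\big(\Delta u(x)-q_t\Delta h(x)\big)+q_t\Delta p_2 .
\]
By \eqref{eq:exp2}, $|q_t|\le C_\lambda M$ and $\lim_{t\to0}q_t=\partial_hu(z)+O(C_\lambda M\eps^\eta)$. The product $\eps^\eta(1+|\log\eps|)$ is bounded. So \eqref{eq:t2} and $Dh\lesssim h^*$ give
\[
\limsup_{t\to0}|t|^{-1}p_2^\eps\,\big|\Delta u(x)-q_t\Delta h(x)\big|\le p_2^\eps H_\lambda1(x)\Lip\varphi+C_\lambda M .
\]

\emph{Jumps.} The increment is
\[
\int\big(\Delta u(y)-\Delta\varphi(z)\big)J_t^\eps(z,\dd y)+\int\big(u(y)-\varphi(z)\big)(J_t^\eps-J^\eps)(z,\dd y).
\]
By \eqref{eq:inc} and (c), the second integral is at most $|t|(C\Lip\varphi+C_\lambda M)$ in modulus, with $C$ independent of $\lambda$.

The bound \eqref{eq:t1} also holds on $\Gamma$, and it shows that $\Delta u=O(t)$ uniformly on $\Om$. Moreover $J^\eps_t\to J^\eps$ in total variation. So we may replace $J_t^\eps$ by $J^\eps$ in the first integral, with error $o(t)$. Fatou's lemma, \eqref{eq:t1} and (c) give
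\[
\limsup_{t\to0}|t|^{-1}\int|\Delta u|\,\dd J^\eps\le\Lip\varphi\int H_\lambda1\,\dd J^\eps+C_\lambda M .
\]

Now add $N\Delta\varphi$. The total coefficient of $\Delta\varphi(z)$ is $N-R^\eps(z)\ge0$. By \eqref{eq:aeps},
\[
D(N\varphi+S^\eps u)(z)\le\big(N-a_\lambda^\eps(z)+C\big)\Lip\varphi+C_\lambda M .
\]
This holds for all $z$ and $e$. The fields $X_e$ span the tangent spaces, and $X_e\psi=e\cdot\nabla_\Gamma\psi$. So the supremum of the right side bounds $\Lip(N\varphi+S^\eps u)$. Finally, $\gamma<1$ gives $C_\lambda\|\varphi\|_{C^\gamma}\le\Lip\varphi+C'_\lambda\|\varphi\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suf}]
[\emph{Step 1: solvability.}] Let $\lambda$ be so large that $\min a_\lambda>C_1+\omega_0+1$. By \eqref{eq:conv}, the same holds for $a_\lambda^\eps$ when $\eps$ is small. Let $f$ on $\Om$ and $g$ on $\Gamma$ be Lipschitz. We claim that there is $u\in\D$ with
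\begin{equation}\label{eq:bvp}
(\lambda-A)u=f,\qquad Wu=-g .
\end{equation}
Fix $\eps$ and $N>\max R^\eps+\omega_0+1$. Consider the affine map
\[
\mathcal T\varphi=(N-B)^{-1}\big(N\varphi+S^\eps(H_\lambda\varphi+G_\lambda f)+g\big)
\]
on $C(\Gamma)$. Its linear part is positive, and by \eqref{eq:aeps} has norm at most $1-\min a_\lambda^\eps/N$. So the iterates $\varphi_j=\mathcal T^j0$ converge to a fixed point $\varphi^\eps$. They are bounded by $\|S^\eps G_\lambda f+g\|_\infty/\min a^\eps_\lambda$, which is bounded in $\eps$.

By (a), the operator $(N-B)^{-1}$ multiplies $\Lip$ by at most $(N-\omega_0)^{-1}$. Lemma \ref{lem:lip} therefore gives
\[
\Lip\varphi_{j+1}\le\frac{(N-\omega_0-1)\Lip\varphi_j+K}{N-\omega_0},
\]
with $K$ independent of $j$, $N$ and $\eps$. Hence $\Lip\varphi^\eps\le K$. The function $u^\eps=H_\lambda\varphi^\eps+G_\lambda f$ belongs to $\D$ and satisfies $W^\eps u^\eps=-g$.

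Along a subsequence, $\varphi^\eps$ converges uniformly to a Lipschitz function $\varphi$. Put $u=H_\lambda\varphi+G_\lambda f$. By \eqref{eq:conv}, $B\varphi^\eps\to-Su-g$. Since $B$ is closed, $u$ belongs to $\D$ and solves \eqref{eq:bvp}. The solution is unique by \eqref{eq:ap}, so the whole family $u^\eps$ converges to $u$.

[\emph{Step 2: generation.}] The set $\D$ is dense in $C(\Om)$. Indeed, it contains $C_c^\infty(\Omega)$, and it contains $H\varphi$ for $\varphi$ in $\bigcup_{N>\omega_0}(N-B)^{-1}\Lip(\Gamma)$, which is dense in $C(\Gamma)$.

Let $v\in\D$, let $f$ be Lipschitz, and let $u\in\D_W$ solve $(\lambda-A)u=\lambda f$. By \eqref{eq:ap},
\[
\|u-v\|_\infty\le\|f-v\|_\infty+\|Av\|_\infty/\lambda+\|Wv\|_\infty/\min a_\lambda .
\]
Taking $f$ close to $v$ and $\lambda$ large shows that $\D_W$ is dense.

By \eqref{eq:ap}, $(A,\D_W)$ is dissipative. By Step 1, $(\lambda-A)\D_W$ is dense for large $\lambda$. So the closure generates a strongly continuous contraction semigroup \cite[Theorem 1.2.12]{EK}. The semigroup is positive by Lemma \ref{lem:max}, and its generator is a restriction of the closed operator $A$. If $p_1=0$, then $1\in\D_W$. This proves (i).

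[\emph{Step 3: convergence.}] Take $g=0$ in Step 1. The solutions $u$, for Lipschitz $f$, form a core. Each is the limit of $u^\eps\in\D_{W^\eps}$, and $Au^\eps\to Au$. Now (ii) follows from \cite[Theorems 1.6.1 and 4.2.5]{EK}.

[\emph{Step 4: uniqueness.}] Let $B=0$, and let $\mathcal G$ be a realisation as in (iii). For Lipschitz $f$ and large $\lambda$, put $u'=(\lambda-\mathcal G)^{-1}f$. Let $u\in\D_W$ solve $(\lambda-A)u=f$.

Choose $\psi_j\in C^2(\Gamma)$ with bounded Lipschitz norms that converge uniformly to $u|_\Gamma$. Put $u_j=H_\lambda\psi_j+G_\lambda f$. Then $Wu_j\to0$ by \eqref{eq:conv}.

Let $K_j=\max_\Gamma(u'-\psi_j)$ be attained at $z_j$. Then $u_j+K_jH_\lambda1$ is a test function for $u'$ at $z_j$, so $K_ja_\lambda(z_j)\le Wu_j(z_j)$. Thus $\limsup K_j\le0$, and $u'\le u$. Replacing $f$ by $-f$ gives $u'=u$.
\end{proof}

\begin{remark}
For $B=0$ the process $Z^\eps$ is elementary. It follows $Y$ in $\Omega$ and lands on $\Gamma$ according to $k$. It then rests until one of three events occurs:
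\begin{itemize}
\item it is killed, at rate $p_1/(p_3+\eps)$;
\item it moves to $x_\eps$, at rate $p_2^\eps/(p_3+\eps)$;
\item it jumps, according to the kernel $J^\eps/(p_3+\eps)$.
\end{itemize}
To see this, condition on the first transition. The trace of the resolvent of this process is then a bounded fixed point of $\mathcal T$ with $g=0$, and there is only one.
\end{remark}

\section{Forward equations and particular processes}\label{sec:ex}
We assume (H0) and (H1) throughout.

\subsection{The forward equation}
The forward equation has two unknowns, the mass $\mu$ and a boundary flux $\ell$. We state it after a Laplace transform in time.

\begin{corollary}
Assume {\rm(H2)}, let $\lambda$ be large, and let $\mu_0$ be a probability measure on $\Om$. There is exactly one pair of finite signed measures, $\mu$ on $\Om$ and $\ell$ on $\Gamma$, such that
\[
\int(\lambda u-Au)\,\dd\mu-\int Wu\,\dd\ell=\int u\,\dd\mu_0\qquad\text{for all }u\in\D .
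\]
Both measures are nonnegative, and $\mu=\int_0^\infty e^{-\lambda t}\Pp_{\mu_0}[Z_t\in\cdot\,]\,\dd t$.
\end{corollary}
\begin{proof}
By \eqref{eq:bvp}, the map $u\mapsto((\lambda-A)u,-Wu)$ has dense range in $C(\Om)\times C(\Gamma)$. Its inverse is bounded and positive by Lemma \ref{lem:max}. Apply the Riesz representation theorem. Taking $u\in\D_W$ identifies $\mu$.
\end{proof}

\subsection{Reflecting (N$^*$)}
Let $\Omega$ be convex. We recall from \cite{Tan} that the Skorokhod problem with normal reflection in $\Om$ has a unique solution for each c\`adl\`ag input. A jump out of $\Om$ ends at the nearest point. The distance between two solutions driven by the same increments does not increase.

\begin{corollary}\label{cor:refl}
Let $\Omega$ be convex, and use the nearest point rule. The Skorokhod reflection of $Y$ is the Feller process of the condition $\partial_hu=0$. The Lipschitz functions in $\Dom A$ form a core for its generator.
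\end{corollary}
\begin{proof}
Let $u$ be the $\lambda$-resolvent of the reflected process, applied to a Lipschitz function $f$. Then $u$ is Lipschitz. The strong Markov property at $\tau$ gives $u=G_\lambda f+H_\lambda(u|_\Gamma)$, so $u\in\Dom A$.

Since $h\gtrsim\delta^\beta$ with $\beta<1$, every Lipschitz function in $\Dom A$ satisfies $\partial_hu=0$. So $u$ is the solution of \eqref{eq:bvp} with $W=\partial_h$ and $g=0$. The resolvents therefore agree, and these solutions form a core.
\end{proof}

\subsection{Zero flux (N)}
Let $Y$ be strictly stable with $\alpha\in(1,2)$. Let $\Omega$ be convex, and use the crossing point rule. For a unit vector $\theta$, let $u_\theta(x,r)$ be the value of $u$ at the point obtained by moving a distance $r$ from $x$ in direction $\theta$, stopping at $\Gamma$. Then
\[
Au(x)=\int_{|\theta|=1}\nu(\theta)\int_0^\infty\big(u_\theta(x,r)-u(x)-r\theta\cdot\nabla u(x)\big)r^{-1-\alpha}\,\dd r\,\dd\theta .
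\]
This is an average of the one-sided operators of \cite{BKT2} over the chords through $x$. Define the flux
\begin{equation}\label{eq:flux}
\mathcal Fu(x)=\frac1\alpha\int_{|\theta|=1}\theta\,\nu(\theta)\int_0^\infty\big(u_\theta(x,r)-u(x)\big)r^{-\alpha}\,\dd r\,\dd\theta .
\end{equation}
Along each chord, the inner integral is a multiple of the expression in \eqref{eq:1d}. For the isotropic process in a half-space, compare \cite{CMP}.

\begin{corollary}\label{cor:flux}
The condition $n\cdot\mathcal Fu=0$ satisfies {\rm(H2)}, and so determines a conservative Feller process. With respect to Lebesgue measure, this process is dual to the process built in the same way from $-Y$. Thus its forward generator on $L^1(\Omega)$ is the closure of the backward generator for $-Y$, and the uniform law on $\Omega$ is invariant.
\end{corollary}
\begin{proof}
We first improve \eqref{eq:hup}. Consider
\[
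c(s,e)=\int\big((1+y\cdot e)_+^s-1-s\,y\cdot e\big)\nu(y)\,\dd y .
\]
At $s=\alpha-1$ the part $\{y\cdot e<0\}$ contributes zero, because $x_+^{\alpha-1}$ is harmonic on $(0,\infty)$ for the spectrally negative stable process. The part $\{y\cdot e>0\}$ is negative, by concavity. So there is $s\in(\alpha-1,1)$ with $\max_ec(s,e)<0$. For each $z\in\Gamma$, the function $((x-z)\cdot n(z))_+^s$ then satisfies $L(\cdot)\le-c$ in $\Omega$. Hence $h\lesssim\delta^s$.

Changing variables in \eqref{eq:flux} gives $n(z)\cdot\mathcal Fu(z)=\int(u(y)-u(z))J(z,\dd y)$. The densities of $J$ on $\Omega$ and on $\Gamma$ are, respectively,
\[
\frac{(y-z)\cdot n(z)}{\alpha}\,\nu(y-z),\qquad
\frac{\big((y-z)\cdot n(z)\big)\big((z-y)\cdot n(y)\big)}{\alpha(\alpha-1)}\,\nu(y-z).
\]
Together with their derivatives along the joint flow of $y$ and $z$, they are $\lesssim|y-z|^{1-d-\alpha}$ and $\lesssim|y-z|^{3-d-\alpha}$, respectively. Since $s>\alpha-1$, (H2)(c) holds. Also $J(z,\Omega)=\infty$. So Theorem \ref{thm:suf} applies.

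Let $u\in\D$, and let $z$ be a nearest boundary point to $x$. By \eqref{eq:inc}, $|u(y)-u(z)|\lesssim|y-z|^s$. Lemma \ref{lem:std}(ii), applied to $(u-u(z))\ind_\Omega$, gives $|\nabla u(x)|\lesssim\delta(x)^{s-1}$. Hence $u\in C^s(\Om)$, and $\mathcal Fu$ is continuous on $\Om$.

For smooth $u$, integration by parts in $r$ gives $Au=\operatorname{div}\mathcal Fu$. This extends to $u\in\D$, in distributions, by approximation in $C^{s'}$ with $\alpha-1<s'<s$. Another integration by parts gives
\[
\mathcal Fu(x)=\int_\Omega\mathcal M(y-x)\nabla u(y)\,\dd y,\qquad\mathcal M(y)=\frac{\nu(y)\,y\otimes y}{\alpha(\alpha-1)} .
\]

Let a hat denote the objects built from $-Y$. For $u\in\D_W$ and $v\in\widehat\D_{\widehat W}$, the divergence theorem gives
\[
\int_\Omega v\,Au=-\int_\Omega\int_\Omega\nabla v(x)\cdot\mathcal M(y-x)\nabla u(y)\,\dd y\,\dd x=\int_\Omega u\,\widehat Av .
\]
The double integral converges absolutely, because $\int_\Omega|y-x|^{2-d-\alpha}\delta(y)^{s-1}\,\dd y$ is bounded and $\nabla v\in L^1$. Both sets of functions are cores, so the resolvents, and hence the semigroups, are dual. The remaining claims follow because both semigroups are conservative.
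\end{proof}

\end{document}
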